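# A short proof that noninterference is conditional independence in Lilac

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura and Takashima proved that a probabilistic program has a simulator if and only if it satisfies a certain Hoare triple of the separation logic Lilac. Their proof occupies an appendix of ten lemmas and relies on the soundness of Lilac's program logic. We prove the same theorem in about a page, directly from the definitions. The idea is to run the whole program once and store its output in one unused coordinate of the sample space.

## 1. Introduction

### What was known

Let $M$ be a probabilistic program with public input $X_1$, secret input $X_2$, observed output $Y_1$ and unobserved output $Y_2$. The main theorem of Kura and Takashima [1, Theorem V.1] says that $Y_1$ can be simulated from $X_1$ alone if and only if the triple

$$
\{\mathbf{own}(X_1,X_2)\}\quad M\quad\{(Y_1,Y_2).\ \mathbf C_{x\leftarrow X_1}(\mathbf{own}\,X_2 * \mathbf{own}\,Y_1)\}\tag{T}
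$$

holds in Lilac, the logic of Li, Ahmed and Holtzen [2]. This allows the probing security of masked algorithms to be verified in that logic.

The probabilistic idea behind the theorem is classical [3, 4]. Security has been formulated as independence both in separation logic [5] and in masking [6, 7]. More recently, [8] characterizes possibilistic noninterference by a triple, and [9] builds a probabilistic separation logic with a new weakest precondition. These two works use logics other than Lilac.

As [1] explains, the difficulty lies in Lilac's semantics. To establish (T), one must realize the output on a fixed sample space, preserve an arbitrary independent frame, and verify independence under every disintegration of every extension of the resulting measure.

The only previous proof I know is the one in [1].

- To derive (T), it obtains a realization of the output by induction on the program, using the soundness of Lilac's Hoare rules. It obtains a second realization for the simulator and proves conditional independence there. It then transfers that property to the first realization by invariance lemmas for disintegrations.
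- For the converse, it tests (T) on a two-point input. It then compares joint and iterated disintegrations and identifies them with the program's semantics.

### What is new

The contribution is a simpler proof of the same theorem. We write down a single explicit realization: draw the output of $M$, store it in an unused coordinate, and own exactly the input and the output. The joint law is then correct by construction, and the frame is preserved by one line of calculation. The postcondition follows by dividing one equation by a probability. The converse needs only the trivial disintegration along a constant.

The proof uses no lemma or proof rule of [1] or [2]. It needs no induction on programs, no transfer between realizations, no iterated disintegration, and no existence theorem for disintegrations.

Section 3 contains the complete proof. It uses the fact that all types in [1] are countable. Section 4 shows that this costs no generality: replacing one paragraph gives the theorem for arbitrary Markov kernels between standard Borel spaces.

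The two-point test and the definition of the simulator are from [1]. Allocating an unused coordinate is how [2] justifies a single sampling instruction. Here that coordinate holds the input-dependent result of the entire program, which is what removes the induction.

## 2. Definitions

This section recalls the setting of [1, §§III–IV] and [2].

**Programs.** The types of the language APPL in [1] are the booleans, a finite abelian group $\mathbb K$, the natural-number indices, and finite products of these. Each type is therefore a countable set with all subsets measurable, and each has a closed expression.

Put $A=A_1\times A_2$ and $B=B_1\times B_2$. A program $X_1:A_1,\,X_2:A_2\vdash M:\mathtt G\,B$ denotes a kernel $k$, which assigns a distribution $k(a,b)$ on $B$ to each $(a,b)\in A$. Let $m(a,b)$ be its marginal on $B_1$. Thus $m$ is the denotation of $(Y_1,Y_2)\leftarrow M;\ \mathtt{ret}\ Y_1$.

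A *simulator* is a program $X_1:A_1\vdash S:\mathtt G\,B_1$ such that $[\![S]\!](a)=m(a,b)$ for all $a,b$.

**Random variables and resources.** Let $\Omega=[0,1]^{\mathbb N}$, with Borel $\sigma$-algebra $\Sigma$. A sub-$\sigma$-algebra has *finite footprint* if its events all depend only on a fixed finite set of coordinates. A *random variable* is a measurable map $Z$ from $\Omega$ to a type such that $\sigma(Z)$ has finite footprint. (Remark 3 discusses this convention of Lilac.)

A *resource* is a pair $(\mathcal F,\pi)$. Here $\mathcal F\subseteq\Sigma$ is a countably generated $\sigma$-algebra with finite footprint, and $\pi$ is the restriction to $\mathcal F$ of a Borel probability measure. In particular, a random variable $Z$ and a Borel probability measure $\rho$ give a resource

$$R(Z,\rho)=(\sigma(Z),\ \rho|_{\sigma(Z)}).$$

Independent combination $\cdot$ and the extension order $\sqsubseteq$ will only be used together. By their definitions, $(\mathcal F_1,\pi_1)\cdot(\mathcal F_2,\pi_2)\sqsubseteq(\mathcal F,\pi)$ means

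$$
\mathcal F_1,\mathcal F_2\subseteq\mathcal F
\quad\text{and}\quad
\pi(F_1\cap F_2)=\pi_1(F_1)\,\pi_2(F_2)\ \text{ for all }F_i\in\mathcal F_i. \tag{1}
$$

**Disintegrations.** Let $Z$ have law $\lambda$ under $\rho$. A *$\rho$-disintegration along $Z$* is a measurable family $(\nu_x)$ of Borel probability measures on $\Omega$ such that $\rho=\int\nu_x\,d\lambda(x)$ and $\nu_x(Z=x)=1$ for $\lambda$-almost every $x$.

**Assertions.** A resource $\mathcal P=(\mathcal F,\pi)$ satisfies

- $\mathbf{own}\,Z$ if $Z$ is $\mathcal F$-measurable;
- $\phi*\psi$ if $\mathcal P_1\cdot\mathcal P_2\sqsubseteq\mathcal P$ for some resources $\mathcal P_1\models\phi$ and $\mathcal P_2\models\psi$;
- $\mathbf C_{x\leftarrow Z}\,\phi$ if, for every Borel probability measure $\rho$ extending $\pi$ and every $\rho$-disintegration $(\nu_x)$ along $Z$, we have $(\mathcal F,\nu_x|_{\mathcal F})\models\phi$ for $\lambda$-almost every $x$.

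For any resource $(\mathcal F,\rho|_{\mathcal F})$ it follows that

$$
(\mathcal F,\rho|_{\mathcal F})\models\mathbf{own}\,Z*\mathbf{own}\,W
\iff Z,W\text{ are }\mathcal F\text{-measurable and independent under }\rho. \tag{2}
$$

Indeed, left to right is (1). For right to left, take $\mathcal P_1=R(Z,\rho)$ and $\mathcal P_2=R(W,\rho)$.

**Triples.** The triple $\{\phi\}\,M\,\{Y.\,\psi\}$ asserts that $\phi$ entails $\mathrm{wp}(M,Y.\psi)$. To spell this out, suppose we are given

- an input random variable $X=(X_1,X_2)$ and a resource $\mathcal P\models\phi$;
- a resource $\mathcal P_f$, the *frame*, and a Borel probability measure $\mu$ with $\mathcal P_f\cdot\mathcal P\sqsubseteq(\Sigma,\mu)$;
- any further random variable $E$.

The triple says that there are always a random variable $Y=(Y_1,Y_2)$, a resource $\mathcal P'$ and a Borel probability measure $\mu'$ with three properties.

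- **(Law)** Under $\mu'$, the tuple $(E,X,Y)$ has the law of $(E(\omega),X(\omega),y)$, where $\omega\sim\mu$ and then $y\sim k(X(\omega))$.
- **(Frame)** $\mathcal P_f\cdot\mathcal P'\sqsubseteq(\Sigma,\mu')$.
- **(Post)** $\mathcal P'\models\psi$.

## 3. The theorem and its proof

**Theorem** (Kura–Takashima). *For every APPL program $X_1:A_1,\,X_2:A_2\vdash M:\mathtt G(B_1\times B_2)$, the following are equivalent.*

*(i) The triple (T) holds.*

*(ii) The distribution $m(a,b)$ does not depend on $b$.*

*(iii) $M$ has a simulator.*

### (ii) ⇔ (iii)

By definition, (iii) implies (ii). Conversely, choose a closed expression $v:A_2$. The program

$$X_2\leftarrow\mathtt{ret}\ v;\quad (Y_1,Y_2)\leftarrow M;\quad \mathtt{ret}\ Y_1$$

denotes $a\mapsto m(a,v)$, so under (ii) it is a simulator.

### (i) ⇒ (ii)

Fix $a\in A_1$ and distinct $b,b'\in A_2$. Let $\mu$ be the product Lebesgue measure and let $X_1$ be the constant $a$. Let $X_2(\omega)$ be $b$ if $\omega_0<\frac12$ and $b'$ otherwise. Apply (T) with $\mathcal P=R(X,\mu)$, the trivial frame and a constant $E$, obtaining $Y,\mathcal P',\mu'$.

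By (Frame), $\mu'$ extends the measure of $\mathcal P'$. Since $X_1$ is constant, the constant family $\nu_x=\mu'$ is a $\mu'$-disintegration along $X_1$. So (Post) and (2) show that $X_2$ and $Y_1$ are independent under $\mu'$. Together with (Law), this gives, for every measurable $G\subseteq B_1$,

$$
\tfrac12\,m(a,b)(G)=\mu'(X_2=b,\ Y_1\in G)=\tfrac12\,\mu'(Y_1\in G).
$$

The same holds with $b'$ in place of $b$. Hence $m(a,b)=m(a,b')$.

### (ii) ⇒ (i)

Write $m(a,b)=s(a)$. Let $X,\mathcal P,\mathcal P_f,\mu,E$ be given as in the definition of a triple.

**The witness.** By finite footprint, there is a coordinate $n$ on which $X$, $E$ and the events of $\mathcal P_f$ do not depend. Choose measurable maps $\mathrm{enc}:B\to[0,1]$ and $\mathrm{dec}:[0,1]\to B$ with $\mathrm{dec}\circ\mathrm{enc}=\mathrm{id}$. For example, encode the $j$-th element of $B$ as $1/j$, and decode all unused numbers as the first element. Consider this experiment:

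> Draw $\omega\sim\mu$ and then $y\sim k(X(\omega))$. Let $\omega'$ be $\omega$ with its $n$-th coordinate overwritten by $\mathrm{enc}(y)$.

Define

$$
\mu'=\text{the law of }\omega',\qquad Y(\omega)=\mathrm{dec}(\omega_n),\qquad \mathcal P'=R\big((X,Y),\mu'\big).
$$

**(Law).** This holds because $(E,X,Y)(\omega')=(E(\omega),X(\omega),y)$.

**(Frame).** Let $F$ be an event of $\mathcal P_f$. Then $\omega'\in F$ if and only if $\omega\in F$. Also, $F$ is independent of $X$ under $\mu$, because $\mathcal P$ owns $X$ and $\mathcal P_f\cdot\mathcal P\sqsubseteq(\Sigma,\mu)$. For measurable $Q\subseteq A\times B$, put $h(x)=k(x)\{y:(x,y)\in Q\}$. Then

$$
\mu'\big(F\cap\{(X,Y)\in Q\}\big)=\int_F h(X)\,d\mu=\mu(F)\int h(X)\,d\mu=\mu(F)\,\mu'\big((X,Y)\in Q\big).
$$

Since $\mathcal P_f$ assigns $F$ the probability $\mu(F)$, this is (1) for $\mathcal P_f\cdot\mathcal P'\sqsubseteq(\Sigma,\mu')$.

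**(Post).** Let $\rho$ be any Borel extension of the measure of $\mathcal P'$. Let $\lambda$ be the law of $X_1$ under $\rho$, and let $(\nu_x)$ be any $\rho$-disintegration along $X_1$. Since $\rho=\mu'$ on $\sigma(X,Y)$, (Law) gives

$$
\rho(X_1=a,\ X_2=b,\ Y_1=c)=\rho(X_1=a,\ X_2=b)\ s(a)(c). \tag{3}
$$

As $A_1$ is countable, almost every $a$ has $\lambda(a)>0$. For such $a$, the measure $\nu_a$ is the ordinary conditional probability $\rho(\,\cdot\mid X_1=a)$, because for every $H\in\Sigma$,

$$
\rho(H\cap\{X_1=a\})=\sum_x\lambda(x)\,\nu_x(H\cap\{X_1=a\})=\lambda(a)\,\nu_a(H).
$$

Dividing (3) by $\lambda(a)$ therefore gives

$$
\nu_a(X_2=b,\ Y_1=c)=\nu_a(X_2=b)\ s(a)(c)\qquad\text{for all }b,c.
$$

So $X_2$ and $Y_1$ are independent under $\nu_a$. Both are $\sigma(X,Y)$-measurable, and (2) yields (Post). ∎

## 4. Extension to continuous types

This section is not needed for the theorem of [1]. A measurable space is *standard Borel* if it is isomorphic to a Borel subset of $[0,1]$. This class contains $\mathbb R$ and all countable discrete spaces, and it is closed under finite products [11].

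**Proposition.** *Conditions (i) and (ii) are equivalent whenever the types are nonempty standard Borel spaces and $k$ is any Markov kernel. They are equivalent to (iii) in any extension of APPL by such types and kernels in which $A_2$ has a closed expression.*

*Proof.* Standard Borel spaces are countably generated and have measurable singletons, so Section 2 is unchanged. For $\mathrm{enc}$, take an isomorphism of $B$ onto a Borel subset of $[0,1]$. For $\mathrm{dec}$, take its inverse, extended by a constant.

The only other use of countability was the verification of (Post). Let $\rho,\lambda,(\nu_x)$ be as there. For measurable $U\subseteq A_1$, $V\subseteq A_2$ and $G\subseteq B_1$,

$$
\begin{aligned}
\int_U\nu_x(X_2\in V,\ Y_1\in G)\,d\lambda(x)
&=\rho(X_1\in U,\ X_2\in V,\ Y_1\in G)\\
&=\int_{\{X_1\in U,\ X_2\in V\}}s(X_1)(G)\,d\rho\\
&=\int_U\nu_x(X_2\in V)\ s(x)(G)\,d\lambda(x).
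\end{aligned}
$$

The middle equality is (Law). The outer ones use $\rho=\int\nu_x\,d\lambda(x)$ and $\nu_x(X_1=x)=1$. Since $U$ is arbitrary, each pair $V,G$ satisfies

$$
\nu_x(X_2\in V,\ Y_1\in G)=\nu_x(X_2\in V)\ s(x)(G)\qquad\text{for almost every }x.
$$

Let $V$ and $G$ range over countable generating algebras, and discard the union of the exceptional null sets. For each remaining $x$, the law of $(X_2,Y_1)$ under $\nu_x$ agrees with a product probability measure on a generating $\pi$-system, so the two measures are equal. Now (2) yields (Post). ∎

## 5. Remarks

**Remark 1 (several variables).** The statement for general $(\mathcal I,\mathcal O)$-noninterference follows by grouping variables. Take $X_1$ to be the tuple $\mathcal I$, $Y_1$ the tuple $\mathcal O$, and $X_2,Y_2$ the tuples of the remaining inputs and outputs.

**Remark 2 (ownership).** Our witness $\mathcal P'$ owns $X$ and $Y$. So the same proof covers the variant in [1, §VI-B], whose postcondition also asserts ownership of all inputs and outputs.

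**Remark 3 (finite footprint is not an added hypothesis).** Lilac requires random variables to have finite footprint [2]; see also [10, Appendix C]. The summary of Lilac in [1] leaves this implicit, but the theorem is false without it.

To see this, let $\mu$ be the point mass at some $\omega^*$ and let $E$ be the indicator of $\{\omega^*\}$. Then (Law) forces $\mu'=\mu$, so $Y$ is almost surely constant. For $|\mathbb K|\ge2$, the program $Z\leftarrow\mathtt{unif}\ \mathbb K;\ \mathtt{ret}\,(Z,Z)$ would therefore violate (T), although it has a simulator. Lilac's sampling rule, which the proof in [1] uses, would fail for the same reason.
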